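# A short proof that every admissible line is a V-characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Semenov and Tradacete proved that the set of points $(1/p,1/q)$ at which an operator $L_p\to L_q$ is strictly singular but not compact can be a line of any positive slope. Their proof uses Riesz potentials with values in function spaces on fractal sets. We prove their theorem in full with one explicit series of rank-one operators whose norms form a geometric progression. The same method realizes entire convex curves.

## 1. The theorem and its background

Write $L_p=L_p(0,1)$, over the real or complex field. Let $\langle f,g\rangle=\int_0^1fg$, and let $p'$ be the exponent conjugate to $p$. Points of the open square $Q=(0,1)^2$ are always written
$$(\alpha,\beta)=(1/p,1/q).$$

A bounded operator is *strictly singular* if it is not bounded below on any infinite-dimensional subspace. These operators form an operator ideal containing the compact operators [3, §2.c].

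For $T:L_\infty\to L_1$, let $L(T)$, $S(T)$ and $K(T)$ be the sets of points of $Q$ at which $T$ extends to an operator $L_p\to L_q$ that is, respectively, bounded, strictly singular and compact. The *$V$-characteristic* of $T$ is $V(T)=S(T)\setminus K(T)$.

Let $\ell$ be a nonempty intersection of a straight line with $Q$. Call $\ell$ *admissible* if it is of one of the following types:

- **(A)** $\ell$ has finite positive slope, and $\beta<\alpha$ on $\ell$;
- **(B)** $\ell$ is horizontal, and $\beta<1/2$ on $\ell$;
- **(C)** $\ell$ is vertical, and $\alpha>1/2$ on $\ell$.

These lines form the class $\mathfrak L$ of [2, Definition 8]. Let $L_\ell$ be the component of $Q\setminus\ell$ above $\ell$, or to the left of $\ell$ in case (C).

**Theorem** (Hernández–Semenov–Tradacete [2, Theorem 9]). *For every admissible $\ell$ there is an operator $T:L_\infty\to L_1$ such that*
$$L(T)=S(T)=L_\ell\cup\ell,\qquad K(T)=L_\ell,\qquad V(T)=\ell .$$
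*In case (A), $T$ can be taken to be a positive integral operator.*

### Previous work

In [1], the same authors obtained horizontal and vertical segments by pairing Rademacher functions with disjointly supported functions. They obtained slope $1$ from the averaging operators
$$f\mapsto\sum_n|A_n|^{\gamma-1}\Big(\int_{A_n}f\Big)\chi_{A_n},$$
where the sets $A_n$ are disjoint [1, Theorem 18]. They asked whether other slopes occur.

The Theorem answers that question, and the proof in [2] is the only one I know of. For slopes greater than $1$, it uses:

- a Riesz potential into functions on an Ahlfors regular set with Hausdorff measure;
- restricted weak-type estimates and Stein–Weiss interpolation;
- a theorem of Flores on strict singularity of positive integral operators;
- a separability lemma and Carathéodory's isomorphism theorem, to return to $(0,1)$.

Slopes less than $1$ then follow from a duality theorem for strictly singular operators proved in [1].

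### What is new

The proof below needs none of these tools. It starts from the elementary examples of [1] and makes one change: *average over one interval, and place the result on an interval of a different length*. Lengths $2^{-an}$ and $2^{-bn}$ produce the slope $a/b$. For example,
$$Tf=\sum_{n\ge1}2^n\Big(\int_{4^{-n}}^{2\cdot4^{-n}}f\Big)\chi_{(2^{-n},\,2\cdot2^{-n})}$$
has $V(T)=Q\cap\{\beta=2\alpha-1\}$. One formula covers all admissible lines. In cases (B) and (C) it reduces to operators already used in [1, 2].

Besides Hölder's inequality, we use two textbook facts.

**Fact 1.** *For $1<s<t<\infty$, the inclusion $i:\ell_s\to\ell_t$ is strictly singular.* See [3, §2.c]. A short proof is included in the Appendix.

**Fact 2** (Khintchine's upper inequality [3, §2.b]). *For $1\le p<\infty$, the Rademacher functions $r_n$ satisfy $\|\sum x_nr_n\|_p\le C_p\|x\|_{\ell_2}$.*

Fact 2 is needed only for horizontal and vertical lines.

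Section 2 is the whole proof. Section 3 contains two complements that the proof does not need, one of which strengthens a result of [2].

## 2. Proof of the Theorem

Choose an affine function
$$d(\alpha,\beta)=a\alpha-b\beta+c,\qquad a,b\ge0,$$
such that $\ell=Q\cap\{d=0\}$ and $L_\ell=Q\cap\{d<0\}$. After multiplying $d$ by a positive constant, we may assume that each of $a,b$ is either $0$ or at least $1$. For $n\ge1$ put
$$u_n=\begin{cases}\chi_{(2^{-an},\;2\cdot2^{-an})}&\text{if }a\ge1,\\ r_n&\text{if }a=0,\end{cases}$$
and define $v_n$ in the same way with $b$ in place of $a$. For $a\geq1$ the intervals are disjoint and lie in $(0,1)$. So in all cases each of the sequences $(u_n)$ and $(v_n)$ is orthogonal, and
$$\|u_n\|_r=2^{-an/r},\qquad\|v_n\|_r=2^{-bn/r}\qquad(1\le r<\infty).$$

Define
$$Tf=\sum_{n\ge1}2^{(a+c)n}\,\langle f,u_n\rangle\,v_n.\tag{1}$$
Fix $(\alpha,\beta)\in Q$ and write $d=d(\alpha,\beta)$. As an operator $L_p\to L_q$, the $n$th term of (1) has norm
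$$2^{(a+c)n}\|u_n\|_{p'}\|v_n\|_q=2^{(a+c)n-an(1-\alpha)-bn\beta}=2^{nd}.\tag{2}$$

**Step 1. If $d<0$, then $T$ is compact.** By (2), the series of rank-one operators (1) converges in operator norm. Since $L_\ell\neq\emptyset$, this also shows that (1) defines a bounded operator $L_\infty\to L_1$.

**Step 2. If $d>0$, then $T$ is unbounded.** Orthogonality gives $Tu_n=2^{cn}v_n$, that is,
$$T\frac{u_n}{\|u_n\|_p}=2^{nd}\,\frac{v_n}{\|v_n\|_q}.\tag{3}$$
This identity holds at every point of $Q$. When $d>0$, the factor $2^{nd}$ tends to infinity.

**Step 3. If $d=0$, then $T$ is strictly singular and not compact.** Let $(s,t)$ be $(p,q)$ in case (A), $(2,q)$ in case (B), and $(p,2)$ in case (C). Admissibility says exactly that $s<t$. Consider
$$L_p\xrightarrow{\ P\ }\ell_s\xrightarrow{\ i\ }\ell_t\xrightarrow{\ J\ }L_q,\qquad
Pf=\Big(\frac{\langle f,u_n\rangle}{\|u_n\|_{p'}}\Big)_n,\qquad
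Jx=\sum_nx_n\frac{v_n}{\|v_n\|_q}.$$

If $a\ge1$, Hölder's inequality gives $|(Pf)_n|\le\|fu_n\|_p$, so $\|P\|\le1$ by disjointness. If $a=0$, then $P$ is the adjoint of the bounded map $\ell_2\to L_{p'}$ in Fact 2. The map $J$ is an isometry if $b\ge1$, and is bounded by Fact 2 if $b=0$.

By (2) with $d=0$, the series for $JiPf$ is term by term the series (1). Hence $T=JiP$, which is bounded and, by Fact 1, strictly singular.

By (3), the image of the unit ball under $T$ contains all the vectors $v_n/\|v_n\|_q$. Any two of them are at distance at least $1$. For $b\ge1$ this follows from disjointness, and for $b=0$ from $\|r_n-r_m\|_q\ge\|r_n-r_m\|_1=1$ when $n\ne m$. So $T$ is not compact.

The three steps give the stated equalities. In case (A), $T$ has the nonnegative kernel $\sum_n2^{(a+c)n}v_n(x)u_n(y)$. ∎

## 3. Two complements

### Lines that cross the diagonal

The Riesz potentials of [2, Theorem 10] also give segments that end on the diagonal. So does our operator.

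**Proposition 1.** *Let $\ell$ be any nonempty intersection of $Q$ with a line of finite positive slope. Then the operator (1) satisfies $V(T)=\ell\cap\{\beta<\alpha\}$.*

*Proof.* Steps 1 and 2 did not use admissibility, and Step 3 applies at each point of $\ell$ where $p<q$. At any point of $\ell$, let $x$ be finitely supported and put $f=\sum x_nu_n/\|u_n\|_p$. By (3),
$$\|f\|_p=\|x\|_{\ell_p},\qquad \|Tf\|_q=\|x\|_{\ell_q}.$$
Thus $T$ is isometric on an infinite-dimensional subspace if $p=q$, and is unbounded if $p>q$. ∎

In particular, every segment of positive slope in the triangle $\{1<p<q<\infty\}$ is contained in some $V(T)$.

### Convex curves

For a convex, piecewise differentiable curve below the diagonal, [2, Example 16] gives an operator whose $V$-characteristic is a countable dense subset of the curve. Letting the line in (1) vary with $n$ gives the entire curve.

**Proposition 2.** *Let $\varphi:(0,1)\to(0,1)$ be convex, with $\varphi(\alpha)<\alpha$ for all $\alpha$. There is a positive integral operator $T:L_\infty\to L_1$ such that, as subsets of $Q$,*
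$$L(T)=S(T)=\{\beta\ge\varphi(\alpha)\},\qquad K(T)=\{\beta>\varphi(\alpha)\}.$$
*Thus $V(T)$ is the graph of $\varphi$.*

*Proof.* For $2^m\le n<2^{m+1}$ put $z_n=2^{-m}(n-2^m+\frac12)$. These are the midpoints of the dyadic intervals, so each $\alpha\in(0,1)$ satisfies $|\alpha-z_n|<1/n$ for infinitely many $n$.

Let $h_n\le\varphi$ be an affine function with $h_n(z_n)=\varphi(z_n)$, and let $k_n$ be its slope. Since $h_n(0)\le\varphi(0+)=0$, we have $k_n\ge\varphi(z_n)/z_n>0$. Write
$$d_n(\alpha,\beta):=n(1+1/k_n)\big(h_n(\alpha)-\beta\big)=a_n\alpha-b_n\beta+c_n .$$
Then $a_n,b_n\ge n$. Let $u_n$ and $v_n$ be indicators of subintervals of $(2^{-n},2^{1-n})$ of lengths $2^{-a_n}$ and $2^{-b_n}$, and put
$$Tf=\sum_n2^{a_n+c_n}\langle f,u_n\rangle v_n .$$
Formulas (2) and (3) hold with $a_n,b_n,c_n,d_n$ in place of $an,bn,cn,nd$.

Above the graph we have $d_n\le-n(\beta-\varphi(\alpha))$. As in Step 1, $T$ is well defined and is compact there.

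Now fix $\alpha$ and consider the subsequence on which $|\alpha-z_n|<1/n$. Since $\varphi$ is positive and locally Lipschitz, along this subsequence $k_n$ and $1/k_n$ are bounded and $h_n(\alpha)=\varphi(\alpha)+O(1/n)$. Hence, along it,
$$d_n(\alpha,\beta)=b_n\big(\varphi(\alpha)-\beta\big)+O(1).\tag{4}$$
Below the graph, (3) and (4) show that $T$ is unbounded.

On the graph we have $p<q$ and $d_n\le0$ for all $n$. As in Step 3, $T=JiDP$, where $D=\operatorname{diag}(2^{d_n})$ is a contraction on $\ell_p$. So $T$ is strictly singular. By (3) and (4), $T$ maps a sequence of unit vectors to disjointly supported vectors whose norms are bounded away from zero. So $T$ is not compact. ∎

## Appendix. Proof of Fact 1

This is the flat-vector argument of Milman [4]. Let $E\subset\ell_s$ be a subspace of finite dimension $m$. Choose $x$ maximizing $\|x\|_s$ on the compact set $\{x\in E:\|x\|_\infty\le1\}$.

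At least $m$ coordinates of $x$ have modulus $1$. Otherwise some nonzero $y\in E$ vanishes at all such coordinates. Since $x_n\to0$, we then have $\|x\pm\varepsilon y\|_\infty\le1$ for small $\varepsilon>0$. By strict convexity, one of $x\pm\varepsilon y$ has larger $\ell_s$-norm than $x$, a contradiction.

Thus $\|x\|_s\ge m^{1/s}$. Also $\|x\|_t^t\le\|x\|_s^s$, because $\|x\|_\infty\le1$. Therefore
$$\frac{\|x\|_t}{\|x\|_s}\le\|x\|_s^{s/t-1}\le m^{1/t-1/s}.$$
The right side tends to $0$ as $m\to\infty$, so $i$ is not bounded below on any infinite-dimensional subspace. ∎
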